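\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact energy of vortex-antivortex pairs in 2D $^4$He
in the density-temperature plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A variational many-body calculation has predicted that vortex-antivortex
pairs appear spontaneously in thin $^4$He films below the density
0.037\,\AA$^{-2}$. We analyze the same class of wave functions rigorously,
for 2D bosons with a hard core and an attractive tail, without any small
parameter. At zero temperature the chemical potential of a pair is never
negative. For any vortex mass it is positive exactly above the saturation
density. At positive pressure every array of separated vortices costs an
energy at least proportional to their number, which excludes a
vortex-antivortex crystal as the ground state. Wherever the compressibility
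is finite we derive the Coulomb interaction of the vortices, with an error
that vanishes at large separation. At positive temperature we also prove that
the pair fugacity exists. No many-body state with the same circulation lowers
the pair energy by more than a constant.
\end{abstract}

A thin $^4$He film stops being superfluid when its vortex-antivortex (V-A)
pairs dissociate in the Berezinskii-Kosterlitz-Thouless (BKT) transition
\cite{BKT}. The theory of this transition treats the vortices as a Coulomb
gas. The logarithmic interaction is borrowed from hydrodynamics and the
fugacity is a free parameter. Whether pairs can be created at no cost must
therefore be decided from the many-body Hamiltonian.

Chen, Roesler and Mochel \cite{Moch} found an additional third sound mode in
films on solid hydrogen, and Zhang \cite{Zhan} attributed it to a V-A lattice.
The simulations of Wagner and Ceperley \cite{WC} showed no such phase.
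Kusmartsev and Saarela \cite{KS} gave the vortices an inertial mass and
optimized a Jastrow wave function with the Feynman-Onsager phase. Their
chemical potential $\mu^{va}$ of a pair turns negative below
0.037\,\AA$^{-2}$. They concluded that pairs then appear spontaneously and
form a crystal or a liquid crystal.

Fixed-phase Monte Carlo calculations \cite{QMC} give the energy of a vortex in
a finite sample. The Coulomb law is a theorem in Ginzburg-Landau theory
\cite{BBH}, and the related Gross-Pitaevskii functional has been derived for
dilute gases \cite{LS}. Helium is not dilute. Rigorous local density
approximations \cite{LDA} allow strong interactions, but their errors grow with
the number of particles and exceed the energy of a pair. To our knowledge this
energy has not been controlled in a strongly interacting liquid in the
thermodynamic limit, and that is what we do here.

We place $n$ vortices with signs $q_k=\pm1$ at the points $x_k$ through the
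wave function
\begin{equation}
\Psi=\exp\Big[i\sum_{j=1}^N\sum_{k=1}^n q_k\,\theta(r_j-x_k)\Big]\,
\psi(x_1,\dots,x_n;r_1,\dots,r_N). \label{wave}
\end{equation}
Here $r_j$ are the atomic coordinates, $\theta$ is the polar angle, and $\psi$
is any real function symmetric in the atoms. For $n=2$ this includes the wave
functions of Ref.~\cite{KS}. We make two assumptions on the Hamiltonian
$H=-\frac12\sum_j\Delta_j+\sum_{j<j'}V(|r_j-r_{j'}|)$, in units
$\hbar=m=k_B=1$: (1) The atoms have a hard core, whose diameter is the unit of
length. (2) Outside the core $|V(r)|\le{\rm const}\cdot r^{-4}$, with either
sign allowed. The Aziz potential qualifies once a hard core is placed deep
inside its repulsive wall. Atoms and vortices are confined to a square
$\Lambda$ of side $L$ with Dirichlet walls, at temperature $T\ge0$ and chemical
potential $\mu$.

Since $\psi$ is real, the phase acts on the atoms as the external potential
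\begin{equation}
U=\tfrac12|v|^2,\qquad v(r)=\sum_k q_k\nabla\theta(r-x_k). \label{U}
\end{equation}
For a potential $W$ that is bounded below and a Fock space density matrix
$\Gamma$ with entropy $S(\Gamma)$, put
\[
G_W(\Gamma)=\Big\langle H-\mu N+\sum_jW(r_j)\Big\rangle_\Gamma-TS(\Gamma).
\]
Let $g[W]$ be its minimum, $\Gamma_W$ a real minimizer and $\rho_W(r)$ the
density of $\Gamma_W$. With $\Omega[W]=g[W]-g[0]$, the free energy of the
vortices, optimized over all real amplitudes, is $\Omega[U]$. At $T=0$ we also
let the two cores of a pair move with a mass $0<M<\infty$. Then $\mu^{va}$ is
the infimum over (\ref{wave}) of $\langle H-\mu N\rangle-g[0]$ plus the kinetic
energy of the cores.

The pressure $p(\mu)=-\lim g[0]/L^2$ is convex in $\mu$. At $T=0$ it vanishes
up to a value $\mu_0$, and its right derivative there is the saturation density
$\rho_0$. Densities above $\rho_0$ correspond to $\mu>\mu_0$. We call $\mu$
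\emph{regular} if there are numbers $\rho$ and $\kappa$ with
\begin{equation}
p(\mu+t)\le p(\mu)+\rho t+\kappa t^2\qquad(|t|\le1). \label{reg}
\end{equation}
This says that the film has the density $\rho=p'(\mu)$ and a finite
compressibility. A convex function is twice differentiable almost everywhere, so
at every temperature almost every $\mu$ is regular. Below, $C$ and the constants
in $O(\cdot)$ depend only on $V$, $T$, $\mu$ and, except in (I) and its proof,
on $n$. We prove four statements.

\medskip\noindent
(I) \emph{Let $p(\mu)>0$, as is always the case for $T>0$. For every $\sigma>0$
there is $c>0$ such that, for all large $L$, all $n$, all signs and all
positions in $\Lambda$ with mutual distances at least $\sigma$,}
\begin{equation}
\Omega[U]\ge cn. \label{ext}
\end{equation}
\emph{At $T=0$ one has $\mu^{va}\ge0$ for every $\mu$ and $M$. As $L\to\infty$,
$\mu^{va}$ stays bounded away from zero if $\mu>\mu_0$ and tends to zero if
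$\mu\le\mu_0$.}

\medskip\noindent
(II) \emph{Let $\mu$ be regular, let $\sum q_k=0$, and let the mutual distances
be at least $\sigma\ge2$. When the cores are far enough from the walls,}
\begin{equation}
\Omega[U]=-2\pi\rho\sum_{k<l}q_kq_l\ln|x_k-x_l|+{\cal E}+O(\sigma^{-1/3}).
\label{coul}
\end{equation}
\emph{The core term ${\cal E}$ is independent of the signs, and
$|{\cal E}|\le C$ for all positions and all $L$. In particular a pair of size
$d$ costs $2\pi\rho\ln d+O(1)$.}

\medskip\noindent
(III) \emph{Let $T>0$ and let $\mu$ be regular. Define
$z_L(r)=L^{-2}\int e^{-\Omega[U]/T}dx$, with the vortex at $x\in\Lambda$ and the
antivortex at $x+r\in\Lambda$. Let $z$ be any weak-$*$ limit point of the
bounded functions $z_L$ as $L\to\infty$. Then there is a pair fugacity
$0<y_{\rm VA}<\infty$ such that}
\begin{equation}
\lim_{D\to\infty}\big\langle\,|r|^{2\pi\rho/T}z(r)\,\big\rangle_D=y_{\rm VA},
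\label{fug}
\end{equation}
\emph{where $\langle\cdot\rangle_D$ is the average over the annulus
$D<|r|<D+1$.}

\medskip\noindent
(IV) \emph{Let $\mu$ be regular and consider a pair of size $d\ge4$ far from the
walls. Put $a=q_k\nabla\theta(r-x_k)$ for $1<|r-x_k|<d/2$, $k=1,2$, and $a=0$
elsewhere. For an arbitrary state $\Gamma$ with mean current density $j$,
measure the circulation by $J(\Gamma)=\int a\cdot j$. Then}
\begin{equation}
G_0(\Gamma)-g[0]\ge J(\Gamma)-2\pi\rho\ln d-C. \label{back}
\end{equation}
\emph{The optimal state with the phase (\ref{wave}) has $J=4\pi\rho\ln d+O(1)$.
Hence no state with at least that circulation, whatever its backflow, lies lower
by more than a constant.}

\medskip
The sign $\mu^{va}\ge0$ is elementary. It follows from $U\ge0$, at fixed $N$ as
well. The other statements require knowledge of the density in the presence of
the vortices, because the variational principle gives
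\begin{equation}
\int(W'-W)\rho_{W'}\le\Omega[W']-\Omega[W]\le\int(W'-W)\rho_W . \label{GB}
\end{equation}
We obtain it by cutting a square out of the film and replacing its contents.
Such comparisons are familiar from classical variational problems and Coulomb
gases \cite{ACO}. We combine them with localization in Fock space \cite{loc}
and with Griffiths' convexity argument \cite{Grif}.

We begin with the cost of cutting and gluing. Because of the hard core, a square
of side $\ell\ge1$ holds at most $C\ell^2$ atoms, and the sum of $|V|$ over the
atoms farther than $u$ from a given atom is at most $C(1+u)^{-2}$. Consider the
pairs of atoms that straddle the boundary of the square or have a member within
unit distance of it. Summing over layers of unit width shows that their total
$|V|$ is at most $C\ell$. The potential energy is also at least $-CN$.
Comparison with an ideal Bose gas of mass 2 and chemical potential $-1$ then
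gives, for any state in the square,
\begin{equation}
G_0(\Gamma)\ge\tfrac12K(\Gamma)-C\ell^2, \label{stab}
\end{equation}
where $K$ is the kinetic energy. To glue, take one state inside a square and one
outside it, with supports a unit distance apart. Their tensor product is an
admissible state, and its $G_W$ exceeds the sum of the two by at most $C\ell$.

To cut, take functions $\chi_\alpha$ with bounded gradients and
$\sum\chi_\alpha^2=1$. They are to be locally constant, with values 0 or 1,
outside unit layers along the boundaries of squares of total perimeter $P$. We
need only a single square with its complement, and a grid of squares overlapping
in unit strips. The isometry $f\mapsto(\chi_\alpha f)_\alpha$ lifts to an
isometry of the Fock space into a tensor product of Fock spaces. Let
$\Gamma_\alpha$ be the marginals of the image of $\Gamma$. Their one- and
two-body density matrices are those of $\Gamma$ multiplied by $\chi_\alpha$ in
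every argument \cite{loc}, and they obey the hard core condition.

In this operation the particle number and the energy in $W$ are exactly
additive. The kinetic energy increases by
$\frac12\int\rho_\Gamma\sum|\nabla\chi_\alpha|^2\le CP$, where $\rho_\Gamma$ is
the density of $\Gamma$. Each pair interaction is multiplied by
$\sum_\alpha\chi_\alpha^2(r_j)\chi_\alpha^2(r_{j'})$, which differs from one
only for the boundary pairs estimated above. The entropy is invariant under the
isometry and subadditive, so $S(\Gamma)\le\sum S(\Gamma_\alpha)$. Thus
\begin{equation}
\sum_\alpha G_W(\Gamma_\alpha)\le G_W(\Gamma)+CP. \label{cut}
\end{equation}

Let $g_\ell(\mu)$ denote $g[0]$ for a square of side $\ell$. Gluing copies of
its minimizer gives $\limsup g_L/L^2\le(g_\ell+C\ell)/(\ell+1)^2$. Together with
(\ref{stab}) this proves that the pressure exists. Cutting a large square along
a grid gives $g_\ell-C\ell\le-p\,(\ell-1)^2$. Hence, uniformly on bounded
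intervals of $\mu$,
\begin{equation}
|g_\ell(\mu)+p(\mu)\ell^2|\le C\ell . \label{surf}
\end{equation}

Two local estimates follow, both independent of $L$. The first is that for every
$W\ge0$ and every unit square $Q$,
\begin{equation}
\int_Q\rho_W^3\le C. \label{L3}
\end{equation}
To see this, cut $\Gamma_W$ into an inner part $\Gamma_1$ and an outer part
$\Gamma_2$, with $\chi_1=1$ on $Q$ and $\chi_1$ supported in a square of side 3.
The outer part is a trial state, so $G_W(\Gamma_2)\ge G_W(\Gamma_W)$. Then
(\ref{cut}) gives $G_0(\Gamma_1)\le G_W(\Gamma_1)\le C$, and (\ref{stab}) gives
$K(\Gamma_1)\le C$. The Hoffmann-Ostenhof inequality \cite{HO} states that
$\frac12\int|\nabla(\chi_1\sqrt{\rho_W})|^2\le K(\Gamma_1)$. The Sobolev
embedding $H^1\subset L^6$ now yields (\ref{L3}).

The second estimate concerns a square $Q\subset\Lambda$ of side $\ell\ge5$ on
which $|W|\le w$. Outside $Q$ the potential is arbitrary. The mean density
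$\bar\rho_Q=\ell^{-2}\int_Q\rho_W$ satisfies
\begin{equation}
t\,\bar\rho_Q\le p(\mu+t)-p(\mu)+C(\ell^{-1}+w)\qquad(|t|\le1). \label{local}
\end{equation}
For the proof, cut $\Gamma_W$ with $\chi_1$ supported in $Q$ and equal to one on
the concentric square of side $\ell-2$. Glue $\Gamma_2$ to the unperturbed
minimizer in the concentric square of side $\ell-4$. Since $\Gamma_W$ is a
minimizer,
\[
G_W(\Gamma_1)+G_W(\Gamma_2)-C\ell\le G_W(\Gamma_W)
\le G_W(\Gamma_2)+g_{\ell-4}(\mu)+C(\ell+w\ell^2).
\]
The outer part cancels, and (\ref{surf}) leaves
$G_0(\Gamma_1)\le-p(\mu)\ell^2+C(\ell+w\ell^2)$. But $\Gamma_1$ is also a trial
state at the chemical potential $\mu+t$. If $N_1$ is its mean particle number,
then $G_0(\Gamma_1)-tN_1\ge-p(\mu+t)\ell^2-C\ell$. Subtracting and using
$N_1=\bar\rho_Q\ell^2+O(\ell)$ proves (\ref{local}).

We can now prove (I). The pressure is convex and nondecreasing, and it tends to
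zero as $\mu\to-\infty$ by comparison with the ideal gas. Therefore $p(\mu)>0$
implies $\delta=p(\mu)-p(\mu-1)>0$. For $T>0$ the pressure is positive because
well separated unit squares, each occupied with a small probability
$\epsilon$, have $G_0\le T\epsilon\ln\epsilon+C\epsilon<0$ per square. Taking
$t=-1$ in (\ref{local}), we fix $\ell_0$ and $w_0$ such that
$\bar\rho_Q\ge\delta/2$ whenever $\ell\ge\ell_0$ and $w\le w_0$.

We need to know that the other vortices cannot cancel the flow around a given
one. Precisely, for every $\eta>0$ there is
$\epsilon=\epsilon(\eta,\sigma,\ell_0)>0$ such that, in any closed square of
side $2\ell_0$ containing a core, the set $\{|v|<\epsilon\}$ has area at most
$\eta$. In complex notation $|v|=|F|$ with $F(\xi)=\sum q_k/(\xi-x_k)$. Center
the square at the origin and split off the poles with $|x_k|<6\ell_0$, whose
number is bounded. On the disc $|\xi|<4\ell_0$ the rest of $F$ has a second
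derivative bounded by $2\sum|\xi-x_k|^{-3}$, which is bounded in terms of
$\sigma$ and $\ell_0$. This rest is thus $\alpha+\beta\xi$ plus a uniformly
bounded holomorphic function.

Suppose the claim failed along a sequence of configurations with
$\epsilon\to0$. Pass to a subsequence on which the nearby poles, their signs and
the bounded holomorphic parts converge. If $|\alpha|+|\beta|$ stays bounded, a
further subsequence of $F$ converges almost everywhere to a meromorphic function
with a pole in the square. Otherwise a subsequence of $F/(|\alpha|+|\beta|)$
converges almost everywhere to a nonzero affine function. In both cases
$\liminf|F|>0$ almost everywhere. The area of $\{|F|<\epsilon\}$ then tends to
zero, which is a contradiction.

Now tile $\Lambda$ by equal squares of side between $\ell_0$ and $2\ell_0$, and
mark those that contain a core. The number of marked squares is at least $n$
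divided by a constant depending on $\sigma$ and $\ell_0$. Let $W=\epsilon^2/2$
at those points of the marked squares where $|v|\ge\epsilon$, and $W=0$
elsewhere, so that $0\le W\le U$. By (\ref{L3}) and H\"older's inequality, a set
of area $\eta$ in one square holds on average at most $C(\ell_0\eta)^{2/3}$
atoms. Choose $\eta$ to make this less than $\delta\ell_0^2/4$, and then choose
$\epsilon$ as above with $\epsilon^2/2\le w_0$. Each marked square contributes
at least $\epsilon^2\delta\ell_0^2/8$ to $\int W\rho_W$. Since
$\Omega[U]\ge\Omega[W]\ge\int W\rho_W$ by (\ref{GB}), this proves (\ref{ext}).

For a mobile pair at $T=0$, the action of the core kinetic energy on the phase
only adds a positive term. Drop this term and the center of mass motion, and
minimize over the atoms at fixed core positions. For $\mu>\mu_0$,
(\ref{ext}) with $\sigma=1$ gives
\[
\mu^{va}\ge\inf{\rm spec}\,\big(-M^{-1}\Delta+2c\,1_{|r|\ge1}\big)>0 .
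\]
The operator acts in the whole plane. Its spectral bottom is positive because
its essential spectrum starts at $2c$ and zero is not an eigenvalue. For
$\mu\le\mu_0$ we have $g[0]=0$, since widely spaced copies of a state with
negative $G_0$ would give $p>0$. The empty film is then a ground state, and
$\mu^{va}=O(1/ML^2)$. This completes (I).

From here on $\mu$ is regular. Inserting (\ref{reg}) in (\ref{local}) with
$t=\pm(\ell^{-1}+w)^{1/2}$ gives
\begin{equation}
|\bar\rho_Q-\rho|\le C(\ell^{-1}+w)^{1/2}. \label{dens}
\end{equation}
If $\ell^{-1}+w>1$, this follows from the hard core alone. Let $s(r)$ be the
distance to the nearest core, and let ${\cal A}$ be the part of $\Lambda$ where
$R\le s<R'$, with $1\le R<R'\le2R$. If $|W|\le CR^{-2}$ and
$|f|+R|\nabla f|\le B$ on ${\cal A}$, then
\begin{equation}
\Big|\int_{\cal A}f\,(\rho_W-\rho)\Big|\le CBR^{5/3}. \label{shell}
\end{equation}
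Indeed, tile the plane by squares of side $\ell=5R^{2/3}$. At most $CR/\ell$ of
them meet the boundary of ${\cal A}$, and each of these contributes at most
$CB\ell^2$. At most $CR^2/\ell^2$ lie inside ${\cal A}$. On each of these we
replace $f$ by its central value and use (\ref{dens}), which bounds the
contribution by $CB\ell^2(\ell/R+\ell^{-1/2}+R^{-1})$. Both totals are at most
$CBR^{5/3}$.

To prove (II) we compare $U$ with the sign-independent potential
$U_0=\frac12\sum_k|r-x_k|^{-2}$. Both are at most $Cs^{-2}$. Their difference
$f=U-U_0$ consists of the cross terms in (\ref{U}). All cores but the nearest
are at a distance of at least $\max(s,\sigma/2)$, so
\[
|f|+s|\nabla f|\le\frac{C}{s\max(s,\sigma)} .
\]
Take $W=U$ or $W=U_0$. By (\ref{shell}), the shell with $R=2^b$, $R'=2R$
contributes at most $CR^{2/3}/\max(R,\sigma)$ to $\int f(\rho_W-\rho)$. The sum
over $b\ge0$ is $O(\sigma^{-1/3})$. The region $s<1$ contributes
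$O(\sigma^{-1})$ to $\int|f|\rho_W$, by (\ref{L3}) and because $1/s$ is locally
in $L^{3/2}$. The two sides of (\ref{GB}) therefore agree up to
$O(\sigma^{-1/3})$, and
\begin{equation}
\Omega[U]={\cal E}+\rho\int_{\Lambda,\,s>1}U+O(\sigma^{-1/3}),\qquad
{\cal E}=\Omega[U_0]-\rho\int_{\Lambda,\,s>1}U_0 . \label{split}
\end{equation}
This holds uniformly in $L$ and in the positions.

For a neutral configuration $U=O(|r|^{-4})$ at infinity, so its integral outside
$\Lambda$ vanishes as the walls recede. Moreover $U=\frac12|\nabla h|^2$ with
$h=\sum q_k\ln|r-x_k|$. Green's formula on the unit circles around the cores
gives
\[
\int_{s>1}U=-2\pi\sum_{k<l}q_kq_l\ln|x_k-x_l|+O(\sigma^{-2}),
\]
and (\ref{coul}) follows. To bound ${\cal E}$, apply (\ref{GB}) and
(\ref{shell}) to the potentials $U_0$ and $U_01_{s<R}$, on the shells starting
at $R,2R,4R,\dots$. For every $R\ge1$ this gives
\begin{equation}
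{\cal E}=\Omega[U_01_{s<R}]-\rho\int_{\Lambda,\,1<s<R}U_0+O(R^{-1/3}).
\label{core}
\end{equation}
Take $R=1$. Starting from the unperturbed minimizer, cut out a square of side 4
around each core in turn and discard the inner parts. The remaining state has no
atoms in $s<1$. By (\ref{stab}) and (\ref{cut}), each cut raises $G_0$ by at
most $C$. Hence $0\le\Omega[U_01_{s<1}]\le C$, which completes (II).

The proof of (III) uses the positivity of the Bose path integral. Fix $R\ge1$
and put $u(r)=1_{|r|<R}/2|r|^2$. Define $\zeta_L(r)$ in the same way as
$z_L(r)$, with $U$ replaced by $u(\cdot-x)+u(\cdot-x-r)$. For $d=|r|>2R$ this
potential differs from $U_01_{s<R}$ by $O(d^{-2})$ on two discs of radius $R$.
Let $\zeta$ be a weak-$*$ limit of $\zeta_L$ along a subsequence of the sequence
defining $z$. The positions within $\sqrt L$ of the walls have vanishing weight.
So (\ref{split}) and (\ref{core}) give, for almost every $r$ with $d>2R$,
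\begin{equation}
d^{\,2\pi\rho/T}z(r)=R^{\,2\pi\rho/T}\zeta(r)\,
\exp O\big(R^{-1/3}+R^2/d^2\big). \label{zz}
\end{equation}
By the Feynman-Kac formula for bosons \cite{Gin},
\[
\zeta_L(r)=L^{-2}\,{\mathbb E}\int X(x)X(x+r)\,dx,\quad
X(x)=1_\Lambda(x)\exp\Big[-\int_0^{1/T}\!\sum_ju(\omega_j(\tau)-x)\,d\tau\Big],
\]
where ${\mathbb E}$ is a probability average over the paths $\omega_j$ of the
unperturbed film. Thus $\zeta_L$ is an average of autocorrelation functions, and
$\zeta$ is bounded and positive definite. By Bochner's theorem, $\zeta$ is
almost everywhere the Fourier transform of a finite positive measure $\nu$.

For a wave vector $k\ne0$, $\langle e^{ik\cdot r}\rangle_D$ is an average of the
Bessel function $J_0(|k|d)$ and tends to zero. Dominated convergence gives
$\langle\zeta\rangle_D\to\nu(\{0\})$. By (\ref{zz}), the upper and lower limits
of the average in (\ref{fug}) then agree up to a factor $\exp O(R^{-1/3})$. They
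are positive and finite by (II), and they do not depend on $R$. Letting
$R\to\infty$ proves (III). No clustering property of the liquid has been
assumed.

For (IV) we use the diamagnetic inequality \cite{Sim}. Replacing $-i\nabla$ by
$-i\nabla-a$ cannot increase the modulus of the heat kernel. For bosons it
therefore cannot lower $g[W]$. With $W=-\frac12|a|^2$, the functional $G_W$ in
the presence of $a$ is exactly $G_0(\Gamma)-J(\Gamma)$. Using (\ref{GB}) and
(\ref{shell}) we find
\[
G_0(\Gamma)-J(\Gamma)-g[0]\ge\Omega[W]\ge\int W\rho_W
=-2\pi\rho\ln d+O(1),
\]
which is (\ref{back}). The optimal state with the phase (\ref{wave}) carries the
current $j=\rho_Uv$, and $a\cdot v=s^{-2}+O(1/sd)$ on the support of $a$. Another
application of (\ref{shell}) gives $J=4\pi\rho\ln d+O(1)$. With (II), this
completes (IV).

\begin{table}[ht]
\centering
\caption{The pair chemical potential of Ref.~\cite{KS} compared with the
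equilibrium result (I) at $T=0$. The pressure of the uniform liquid is evaluated
from the published fit of Ref.~\cite{Arr}. The last column is the coefficient of
$\ln d$ in (II).}
\label{tab}
\medskip
\begin{tabular}{ccccc}
\hline
density & pressure & $\mu^{va}$ (K) & $\mu^{va}$ & $2\pi\hbar^2\rho/m$\\
(\AA$^{-2}$) & (K\,\AA$^{-2}$) & Ref.~\cite{KS} & this work & (K)\\
\hline
0.035 & $-0.015$ & $-0.57$ & $0$ & --\\
0.040 & $-0.009$ & 0.73 & $0$ & --\\
0.045 & 0.009 & 2.21 & $>0$ & 3.43\\
0.050 & 0.05 & 3.84 & $>0$ & 3.81\\
0.055 & 0.12 & 5.66 & $>0$ & 4.19\\
0.060 & 0.23 & 7.46 & $>0$ & 4.57\\
0.065 & 0.39 & 9.39 & $>0$ & 4.95\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} applies these results to helium, for which published Monte Carlo
data give $\rho_0=0.0430(1)$\,\AA$^{-2}$ \cite{Arr}. The predicted threshold
0.037\,\AA$^{-2}$ lies where the uniform liquid is under tension and is not the
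equilibrium state. A negative $\mu^{va}$ computed on that branch cannot signal a
new ground state. In equilibrium the threshold is $\rho_0$ itself. Below it the
liquid coexists with the bare substrate, and a pair costs nothing because it can
sit where there is no helium.

The vortex mass of Ref.~\cite{KS} is that of the expelled liquid. The number of
atoms expelled by a pair is $\partial\Omega[U]/\partial\mu$. By (II), its
integral between two regular chemical potentials with densities $\rho_1<\rho_2$
is $2\pi(\rho_2-\rho_1)\ln d+O(1)$. The expelled mass thus grows with the size
of the pair. This confirms, in integrated form, the hydrodynamic result of Popov
and Duan \cite{mass}.

The phase diagram for the states (\ref{wave}) now follows. At $T=0$ there is no
V-A crystal, liquid crystal or fluid above $\rho_0$, since by (\ref{ext}) any
positive density of separated vortices raises the energy density. At $T>0$ an
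isolated pair has the weight (\ref{fug}). Its second moment $\int|r|^2z(r)\,d^2r$
is finite exactly when $k_BT<\pi\hbar^2\rho/2m$, which is one quarter of the last
column of Table~\ref{tab}. This is the Nelson-Kosterlitz line \cite{NK} with the
full density in place of the superfluid density, because the phase (\ref{wave})
sets the normal component in motion too. We have not determined the superfluid
density or the true BKT temperature, and our constants $c$, ${\cal E}$ and
$y_{\rm VA}$ are not evaluated numerically. On the coverage scale of
Ref.~\cite{KS}, $\rho_0$ is about 0.6 layers, and the additional third sound mode
was seen below $0.6\pm0.1$ layers \cite{Moch}. This suggests, but does not
prove, that the mode belongs to the liquid-gas coexistence region.

\end{document}
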